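\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{The Threshold Bias of the Triangle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the triangle game of Chv\'atal and Erd\H{o}s, Maker and Breaker take turns claiming $1$ and $q$ edges of $K_n$ respectively, and Maker tries to build a triangle. We show that Breaker wins if $q\geq(c_0+o(1))\sqrt n$, where $c_0=1.4701\ldots$. The previous best constant was $\sqrt{8/3}=1.6329\ldots$, which is the limit of all strategies that keep Maker's degrees at most $q/2$. Maker wins for constants below $\sqrt2$, and the range between $\sqrt2$ and $c_0$ remains open. We also show that our strategy holds Maker's maximum degree to its asymptotically smallest possible value.
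\end{abstract}
\maketitle

\section{Introduction}

The \emph{triangle game} goes back to the 1978 paper of Chv\'atal and Erd\H{o}s \cite{CE} on biased positional games. It is played on the edges of $K_n$. In every round, Maker claims one free edge, after which Breaker claims $q$ free edges. Maker wins if she obtains a triangle, and Breaker wins if the edges run out first. The \emph{threshold bias} $q^*(n)$ is the least $q$ for which Breaker has a winning strategy. Chv\'atal and Erd\H{o}s proved that Maker wins if $q<\sqrt{2n+2}-5/2$ and that Breaker wins if $q\geq2\sqrt n$. Bednarska and {\L}uczak \cite{BL} later found the order of the threshold bias when the triangle is replaced by any fixed graph, but even for the triangle the leading constant is unknown. Balogh and Samotij \cite{BS} lowered the constant $2$ to $2-\frac1{24}$ using a randomised strategy. Glazik and Srivastav \cite{GS} used a potential function to obtain $q^*(n)\leq(\sqrt{8/3}+o(1))\sqrt n$, which to our knowledge is the best bound to date. Recently, Sowa and Srivastav \cite{SS} gave explicit bounds for longer cycles.

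The constant $\sqrt{8/3}$ marks a barrier. When Maker joins vertices of degrees $d$ and $d'$, she creates up to $d+d'$ threats, all of which Breaker must answer at once. Glazik and Srivastav make this possible by keeping all of Maker's degrees below $q/2$. For any smaller constant, Maker can force a larger degree (see Section 5). Breaker then has to control where Maker's edges go, as well as how many of them meet each vertex.

We show that he can do so. Let
$$c_0=\sqrt{\frac{8}{4-e^{-2\pi/\sqrt{27}}}}=1.4701\ldots.$$

\begin{thm}\label{main}
The threshold bias of the triangle game satisfies
$$q^*(n)\leq(c_0+o(1))\sqrt n.$$
\end{thm}

\begin{thm}\label{degree}
Fix $c\in(c_0,2]$ and let $q=\lfloor c\sqrt n\rfloor$. The least $\Delta$ such that Breaker can win the triangle game while keeping all of Maker's degrees at most $\Delta$ is
$$\left(c-\sqrt{c^2-2}+o(1)\right)\sqrt n.$$
\end{thm}

Theorem \ref{main} removes almost three quarters of the gap between the known constants, but it does not determine $q^*(n)$ asymptotically. Balogh and Samotij \cite{BS} gave evidence for the following, which we leave open.

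\begin{conjecture}\label{conj}
$q^*(n)=(\sqrt2+o(1))\sqrt n$.
\end{conjecture}

Our strategy adapts an idea that Dvo\v{r}\'ak, Herrman and van Hintum \cite{DHH} used for the eternal colouring game on random graphs. Their first player answers her opponent with moves that mirror his, and treats the vertices at which she has fallen behind as dangerous. A union bound over all vertex sets shows that very few vertices can be dangerous, whatever the opponent does. Our board is not random, so we replace the union bound by a potential function that sums over all vertex sets. Potentials of this type originate with Erd\H{o}s and Selfridge \cite{ES}; see \cite{AKSS,Beck,FKPS} for their use in discrepancy games and in building pseudorandom graphs. The relation we maintain between the two players' degrees, and the idea of letting one edge serve both of its endpoints, are in the spirit of \cite{GS}.

We proceed as follows. Section 2 describes Breaker's strategy and derives Theorem \ref{main} from two properties of the play. In Section 3, we explain how Breaker chooses his mirror edges. In Section 4, we bound the number of dangerous vertices and verify the two properties. Theorem \ref{degree} is proved in Section 5. Two elementary lemmas are postponed to Appendix A.

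We write $V$ for the vertex set. At any point of the game, $N(v)$ is the neighbourhood of $v$ in Maker's graph, $d(v)=|N(v)|$, and $F(v)$ is the set of vertices $w$ for which $vw$ is free. We allow Breaker to claim fewer than $q$ edges in a round. This gives him no advantage, as he could claim arbitrary further edges and pretend that they are still free. Logarithms are natural, and $n$ is assumed to be large in terms of all constants.

\section{Upper bound}

Fix $c\in(c_0,2)$. By the definition of $c_0$, we may choose $k$ with
\begin{equation}\label{k}
\frac c2\,e^{-\pi/\sqrt{27}}<k<\sqrt{c^2-2}.
\end{equation}
Let $\theta=(c^2-k^2)/2$, so that $\theta>1$, and fix any $\epsilon\in(0,\frac1{10})$ with $1+6\epsilon\leq\theta$. Since $c$ can be arbitrarily close to $c_0$ and $\epsilon$ can be arbitrarily small, the next proposition implies Theorem \ref{main}.

\begin{prop}\label{prop}
Breaker can win the triangle game by claiming at most $(c+3\epsilon)\sqrt n$ edges per round. Moreover, he can keep all of Maker's degrees at most $(c-\sqrt{c^2-2-4\epsilon})\sqrt n+1$.
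\end{prop}

For a free edge $uv$, let $t(u,v)=|N(u)\cap F(v)|$. If Maker claims $uv$, then she threatens to complete a triangle with any of $t(u,v)$ free edges at $v$ and $t(v,u)$ free edges at $u$. We call these the \emph{closing edges} of $uv$. Breaker must take them, and he will spend most of his remaining moves on edges that resemble $uv$. This has two effects. A vertex $v$ of large degree is left with a small set $F(v)$, and a vertex $u$ cannot collect many neighbours inside a small set. Together, these bound $t(u,v)$.

\begin{definition}
The \emph{load} of a free edge $uv$ is
$$s(uv)=c\sqrt n-t(u,v)-t(v,u).$$
When Maker claims an edge, its load is frozen at the value it had just before her move.
\end{definition}

Suppose Maker has just claimed an edge $e$ with $s(e)\geq0$. Breaker carries out the following steps in order.
\begin{enumerate}
\item He claims all closing edges of $e$.
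\item He claims $\lceil s(e)+\epsilon\sqrt n\rceil$ further edges, or all free edges if fewer remain. These are his \emph{mirror edges}, and they are specified in Section 3.
\item He claims at most $\epsilon\sqrt n$ edges leading to dangerous vertices, as specified in Section 4.
\end{enumerate}
This takes at most $(c+2\epsilon)\sqrt n+1\leq(c+3\epsilon)\sqrt n$ edges. We need to show that a negative load never occurs.

For $u\in V$ and $T\subseteq V$, let $L(u,T)$ be the total load of Maker's edges $uw$ with $w\in T$, and let $M(u,T)$ be the number of mirror edges $uw$ with $w\in T$. The purpose of steps (2) and (3) is to secure two properties.
\begin{enumerate}[label=(\roman*)]
\item\label{p1} Every vertex $v$ satisfies $L(v,V)\leq M(v,V)+2\epsilon n$.
\item\label{p2} If $uv$ is free, then $L(u,F(v))\leq|F(v)|+4\epsilon n$.
\end{enumerate}

\begin{lemma}\label{properties}
If all edges claimed by Maker before a given round had non-negative load, then \ref{p1} and \ref{p2} hold at the start of that round.
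\end{lemma}

We prove this lemma in Section 4. Property \ref{p2} is useful only if Maker's earlier edges had substantial loads, so our induction will carry a lower bound on the loads in terms of the degrees. That bound is supplied by the next lemma, which is proved in Appendix A. Write
$$h(x)=cx-\frac{x^2}2.$$

\begin{lemma}\label{analytic}
There is a continuous non-increasing function $\sigma:[0,\infty)\to(0,k]$ with the following property. If $0\leq a\leq x\leq c-k$ and $0\leq b\leq y\leq c-k$ satisfy
\begin{equation}\label{pair}
\int_{x-a}^x\sigma+h(y)\leq\theta\qquad\text{and}\qquad\int_{y-b}^y\sigma+h(x)\leq\theta,
\end{equation}
then $c-a-b\geq\sigma(\min\{x,y\})$.
\end{lemma}

\begin{lemma}\label{induction}
If Breaker follows the strategy above, then the following hold at the start of every round.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Maker's graph is triangle-free, and no free edge would complete a triangle in it.
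\item\label{b} Every vertex $v$ satisfies $d(v)\leq(c-k)\sqrt n$ and
\begin{equation}\label{star}
h\left(\frac{d(v)}{\sqrt n}\right)+\frac{|F(v)|}n\leq1+2\epsilon.
\end{equation}
\item\label{c} Every free edge $uv$ satisfies
$$s(uv)\geq\sqrt n\,\sigma\left(\frac{\min\{d(u),d(v)\}}{\sqrt n}\right).$$
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold in the first round. Consider a later round, and assume that they held in all earlier ones. By \ref{c}, all of Maker's edges have positive load. Hence Breaker has been able to follow his strategy, and \ref{p1} and \ref{p2} hold by Lemma \ref{properties}. Maker's last edge did not complete a triangle, and Breaker then claimed all of its closing edges, so \ref{a} holds.

For \ref{b}, let $vw_1,\dots,vw_d$ be Maker's edges at $v$, in the order in which she claimed them. Just before she claimed $vw_j$, we had $t(v,w_j)\leq j-1$. Breaker answered with $t(w_j,v)$ closing edges at $v$. This number and the load of $vw_j$ add up to
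$$c\sqrt n-t(v,w_j)\geq c\sqrt n-(j-1).$$
So if $C$ is the number of closing edges that Breaker has claimed at $v$, then
$$L(v,V)+C\geq cd\sqrt n-\frac{d^2}2=n\,h\left(\frac d{\sqrt n}\right).$$
Mirror edges, closing edges claimed in step (1) and free edges are distinct, so $M(v,V)+C+|F(v)|\leq n$. Together with \ref{p1}, this gives \eqref{star}.

In particular $h(d/\sqrt n)\leq\theta$, which is equivalent to $|c-d/\sqrt n|\geq k$. In the previous round the degree of $v$ was at most $(c-k)\sqrt n$, and it has since grown by at most one. Thus $d\leq(c-k)\sqrt n$.

For \ref{c}, let $uv$ be free, and put
$$x=\frac{d(u)}{\sqrt n},\qquad y=\frac{d(v)}{\sqrt n},\qquad a=\frac{t(u,v)}{\sqrt n},\qquad b=\frac{t(v,u)}{\sqrt n}.$$
Then $0\leq a\leq x\leq c-k$ and $0\leq b\leq y\leq c-k$. By the induction hypothesis and the monotonicity of $\sigma$, the $j$th edge that Maker claimed at $u$ has load at least $\sqrt n\,\sigma((j-1)/\sqrt n)$. Exactly $t(u,v)$ of her edges at $u$ end in $F(v)$. Using monotonicity again,
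$$L(u,F(v))\geq\sum_{j=d(u)-t(u,v)+1}^{d(u)}\sqrt n\,\sigma\left(\frac{j-1}{\sqrt n}\right)\geq n\int_{x-a}^x\sigma.$$
By \ref{p2} and \eqref{star}, we obtain
$$\int_{x-a}^x\sigma+h(y)\leq\frac{|F(v)|}n+4\epsilon+h(y)\leq1+6\epsilon\leq\theta.$$
The second inequality in \eqref{pair} follows by exchanging $u$ and $v$. As $s(uv)=(c-a-b)\sqrt n$, Lemma \ref{analytic} gives \ref{c}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \ref{c}, Breaker can always follow his strategy, and by \ref{a}, Maker never completes a triangle. By \ref{b}, at the start of each round $y=d(v)/\sqrt n$ satisfies $y\leq c$ and $h(y)\leq1+2\epsilon$. Hence $y\leq c-\sqrt{c^2-2-4\epsilon}$. Maker's final move adds at most one to any degree.
\end{proof}

\section{Choice of the mirror edges}

Here and in Section 4, we assume that all edges claimed by Maker so far had non-negative load. Breaker would like every relevant set of edges to receive about as many mirror edges as it receives load from Maker. Some of these sets become known only during the game, and the following definition allows for this.

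\begin{definition}
A \emph{test} is a function $f:E(K_n)\to[0,1]$ that Breaker introduces at the start of some round, together with an initial weight $\phi_0(f)>0$. If the same function is introduced more than once, the copies count as different tests.
\end{definition}

Let $\lambda=\epsilon/(10\sqrt n)$. Every test $f$ introduced so far has a current weight $\phi(f)$, which starts at $\phi_0(f)$ and changes in two ways.
\begin{itemize}
\item When Maker claims an edge $e$, it is multiplied by $1+\lambda s(e)f(e)$.
\item When Breaker claims a mirror edge $e'$, it is multiplied by $1-\lambda f(e')$.
\end{itemize}
The weight of an edge $e$ is $\omega(e)=\sum_f\phi(f)f(e)$. In step (2), Breaker claims his mirror edges one at a time, always taking a free edge of largest current weight.

\begin{lemma}\label{mirror}
Suppose that the initial weights of all tests sum to at most $n^3$. Then at the start of every round, every test $f$ satisfies
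$$\sum_e s(e)f(e)\leq(1+\epsilon)\sum_{e'}f(e')+\frac{20\sqrt n}{\epsilon}\log\frac{n^4}{\phi_0(f)},$$
where $e$ runs over Maker's edges and $e'$ over the mirror edges claimed since $f$ was introduced.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_f\phi(f)$, and let $W$ be the largest weight of a free edge, with $W=0$ if there is none. Put $\rho=3\lambda\sqrt n=3\epsilon/10$ and
$$\Psi=\Phi+\rho W.$$
We first show that the moves of one round do not increase $\Psi$. Let $\Phi,W,\Psi$ denote the values just before Maker's move, and $\Phi',W',\Psi'$ the values at the end of the round. Suppose Maker claims an edge $e$ of load $s$, and let $r=\lceil s+\epsilon\sqrt n\rceil$. Since $0\leq s\leq2\sqrt n$, we have
\begin{equation}\label{r}
(1+\rho)s\leq r\qquad\text{and}\qquad\lambda r\leq\rho.
\end{equation}

Maker's move increases $\Phi$ by $I=\lambda s\,\omega(e)\leq\lambda sW$. As tests take values in $[0,1]$, it increases the weight of any edge by at most $I$. No weight increases during Breaker's turn, so $W'\leq W+I$.

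Each mirror edge $e'$ decreases $\Phi$ by $\lambda\omega(e')$, and the greedy rule ensures that $\omega(e')\geq W'$ at the time it is claimed. Therefore
$$\Phi'\leq\Phi+I-\lambda rW'.$$
This also holds if the free edges run out, since then $W'=0$. Using \eqref{r}, we get
\begin{align*}
\Psi'&\leq\Phi+I+(\rho-\lambda r)W'\\
&\leq\Phi+I+(\rho-\lambda r)(W+I)\\
&\leq\Psi+(1+\rho)I-\lambda rW\\
&\leq\Psi+\lambda W\big((1+\rho)s-r\big)\leq\Psi.
\end{align*}

Introducing a test $f$ increases $\Psi$ by at most $(1+\rho)\phi_0(f)\leq2\phi_0(f)$. It follows that at the start of every round, every test satisfies $\phi(f)\leq\Psi\leq2n^3\leq n^4$.

For $0\leq z\leq\rho$, we have $\log(1+z)\geq(1-\rho)z$ and $\log(1-z)\geq-(1+\rho)z$. Both $\lambda s(e)f(e)$ and $\lambda f(e')$ lie in this range, so
$$(1-\rho)\lambda\sum_es(e)f(e)-(1+\rho)\lambda\sum_{e'}f(e')\leq\log\frac{\phi(f)}{\phi_0(f)}\leq\log\frac{n^4}{\phi_0(f)}.$$
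Now divide by $(1-\rho)\lambda$, and note that $\frac{1+\rho}{1-\rho}\leq1+\epsilon$ and $\frac1{1-\rho}\leq2$.
\end{proof}

\section{Dangerous vertices}

Property \ref{p2} concerns the set $F(v)$, which Maker can influence after she has chosen the neighbours of $u$. We therefore need information about all sets $T\subseteq V$ at once. Breaker cannot keep up with Maker on every pair $(u,T)$, as he falls behind when $T=N(u)$. However, for each $T$ he can keep up at all but a few vertices $u$.

\begin{definition}
The \emph{excess} of $u$ on $T$ is
$$X(u,T)=L(u,T)-(1+\epsilon)M(u,T).$$
We call $u$ \emph{dangerous for $T$} if $X(u,T)>\epsilon n$.
\end{definition}

Let $f_{u,T}$ be the indicator function of the set of edges $uw$ with $w\in T$, and let $m=\lceil60\sqrt n/\epsilon^2\rceil$. At the start of the game, Breaker introduces the following tests.
\begin{itemize}
\item For each $u\in V$, the function $f_{u,V}$, with initial weight $1$.
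\item For each pair $S,T\subseteq V$ with $|S|=m$, the function $\frac12\sum_{u\in S}f_{u,T}$, with initial weight $4^{-n}$. It takes values in $[0,1]$ because an edge has two endpoints.
\end{itemize}

We now specify step (3). Breaker keeps a \emph{record} $T_v\supseteq F(v)$ for each vertex $v$, starting with $T_v=V$. He divides the rounds into consecutive blocks of
$$B=\left\lceil\frac{m}{\lfloor\epsilon\sqrt n\rfloor}\right\rceil=O(1)$$
rounds. At the start of each block, he \emph{inspects} a vertex $v$ that maximises $|T_v\setminus F(v)|$, as follows.
\begin{itemize}
\item He replaces $T_v$ by the current set $F(v)$.
\item He introduces the test $f_{u,T_v}$ for every $u\in V$, with initial weight $1$.
\item He lists the vertices that are dangerous for $T_v$ at this moment.
\end{itemize}
In step (3) of each round of the block, he claims $\lfloor\epsilon\sqrt n\rfloor$ free edges between $v$ and the listed vertices, or all such edges if fewer remain.

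The game has at most $\binom n2$ rounds, so the initial weights sum to at most $n+1+n\binom n2\leq n^3$. Thus Lemma \ref{mirror} applies. For a test $f_{u,T}$ of initial weight $1$, it shows that at the start of any later round,
\begin{equation}\label{growth}
X(u,T)\leq X_0+\frac{80\sqrt n\log n}{\epsilon}\leq X_0+\epsilon n,
\end{equation}
where $X_0$ is the value that $X(u,T)$ had when the test was introduced.

\begin{lemma}\label{few}
At the start of any round, for every $T\subseteq V$, fewer than $m$ vertices are dangerous for $T$.
\end{lemma}

\begin{proof}
Suppose that $S$ consists of $m$ vertices that are dangerous for $T$. Applying Lemma \ref{mirror} to the test $\frac12\sum_{u\in S}f_{u,T}$ gives
$$\frac{m\epsilon n}2<\frac12\sum_{u\in S}X(u,T)\leq\frac{20\sqrt n}{\epsilon}\log(4^nn^4)\leq\frac{30n^{3/2}}{\epsilon}.$$
This contradicts the choice of $m$.
\end{proof}

By Lemma \ref{few} and the choice of $B$, at the end of a block no free edge joins the inspected vertex to a listed vertex.

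\begin{proof}[Proof of Lemma \ref{properties}]
The test $f_{v,V}$ was introduced when its excess was $0$. Hence \eqref{growth} gives
$$L(v,V)\leq(1+\epsilon)M(v,V)+\epsilon n\leq M(v,V)+2\epsilon n,$$
which is \ref{p1}.

For \ref{p2}, we first show that the records stay nearly up to date. Put $z_v=|T_v\setminus F(v)|$. Initially $z_v=1$ for all $v$, and each inspection resets a largest $z_v$ to zero. The two players claim at most $3\sqrt n$ edges per round, and each edge increases two of the numbers $z_v$ by one. So the total increase during a block is at most $D=6B\sqrt n=O(\sqrt n)$. By Lemma \ref{box}, just before every inspection we have $z_v\leq4D\log n$ for all $v$.

Now let $uv$ be free at the start of some round. Let $T$ be the record of $v$ just before the inspection that opens the block containing this round. Then $F(v)\subseteq T$, and
$$|T|\leq|F(v)|+4D\log n+D\leq|F(v)|+\epsilon n.$$

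We claim that $X(u,T)\leq2\epsilon n$. If $T$ is the initial record $V$, this follows from \eqref{growth} with $X_0=0$. Otherwise, $T$ was recorded when $v$ was inspected in an earlier block, and that block has been completed. Since $uv$ is still free, $u$ was not listed in that inspection. So $X(u,T)\leq\epsilon n$ held when the test $f_{u,T}$ was introduced, and \eqref{growth} again proves the claim.

Finally, loads are non-negative and $M(u,T)\leq|T|\leq n$, so
$$L(u,F(v))\leq L(u,T)\leq(1+\epsilon)M(u,T)+2\epsilon n\leq|T|+3\epsilon n\leq|F(v)|+4\epsilon n.\qedhere$$
\end{proof}

\section{Maker's maximum degree}

The lower bound in Theorem \ref{degree} comes from the star strategy of Chv\'atal and Erd\H{o}s \cite{CE}. We include the short argument, which also explains the constants $\sqrt2$ and $\sqrt{8/3}$.

\begin{proof}[Proof of Theorem \ref{degree}]
For the upper bound, apply Proposition \ref{prop} with $c-4\epsilon$ in place of $c$, and let $\epsilon$ tend to $0$. For all small $\epsilon$, the same value of $k$ can be used in \eqref{k}.

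For the lower bound, Maker fixes a vertex $v$. She completes a triangle if she can, and otherwise claims an edge at $v$, for as long as one is free. Suppose that Breaker wins, and that the free edges at $v$ run out when $d(v)=d$. By the end of round $d$, Breaker must own the other $n-1-d$ edges at $v$. He must also own all $\binom d2$ edges inside $N(v)$, as otherwise Maker wins on her next move. Hence
\begin{equation}\label{count}
dq\geq\binom d2+n-1-d.
\end{equation}
With $x=d/\sqrt n$, this implies $x=O(1)$ and $cx-x^2/2\geq1-o(1)$. Therefore $x\geq c-\sqrt{c^2-2}-o(1)$.
\end{proof}

The derivation of \eqref{count} is valid for every $c>0$. If $c<\sqrt2$, then \eqref{count} has no solution for large $n$, so Maker wins. If $\sqrt2<c<\sqrt{8/3}$, then $c-\sqrt{c^2-2}>c/2$, so Breaker cannot both win and keep Maker's degrees at most $q/2$.

The only place where we needed $c>c_0$, rather than $c>\sqrt2$, is the lower bound on $k$ in \eqref{k}, which is used in Lemma \ref{analytic}. We do not know whether a finer analysis of the same strategy would prove Conjecture \ref{conj}.

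\appendix
\section{Proofs of the elementary lemmas}

\begin{proof}[Proof of Lemma \ref{analytic}]
We first construct $\sigma$. For $0\leq\alpha\leq\pi/3$, let $R(\alpha)=\frac{2k}{\sqrt3}e^{\alpha/\sqrt3}$, and set
$$\xi=R\sin\alpha,\qquad\eta=R\sin\left(\frac\pi3-\alpha\right),\qquad\zeta=\xi+\eta=R\sin\left(\alpha+\frac\pi3\right).$$
Differentiating with respect to $\alpha$ gives
$$\xi'=\frac2{\sqrt3}\,\zeta,\qquad\zeta'=\frac2{\sqrt3}\,\eta,\qquad\eta'=-\frac2{\sqrt3}\,\xi.$$
So $\xi$ is strictly increasing and $\eta$ is decreasing. Regarding $\zeta$ and $\eta$ as functions of $\xi$, we have $d(\zeta^2)/d\xi=2\eta$.

At $\alpha=0$ we have $(\xi,\eta)=(0,k)$, and at $\alpha=\pi/3$ we have $(\xi,\eta)=(ke^{\pi/\sqrt{27}},0)$. By \eqref{k}, the quantity $2\xi+\eta$ is less than $c$ at the first point and greater than $c$ at the second. Choose $\alpha_0\in(0,\pi/3)$ at which it equals $c$, and let $x_0=\xi(\alpha_0)$ and $\sigma_0=\eta(\alpha_0)>0$.

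Define $\sigma(\xi(\alpha))=\eta(\alpha)$ for $0\leq\alpha\leq\alpha_0$, and $\sigma(x)=\sigma_0$ for $x\geq x_0$. Then $\sigma$ is continuous and non-increasing, with values in $(0,k]$. Writing $G(x)=\int_0^x\sigma$, we have
\begin{equation}\label{ode}
\sqrt{k^2+2G(x)}=x+\sigma(x)\quad\text{for }0\leq x\leq x_0,\qquad\text{and}\qquad2x_0+\sigma_0=c.
\end{equation}
Note also that
\begin{equation}\label{theta}
\theta-h(y)=\frac{(c-y)^2-k^2}2\quad\text{for all }y.
\end{equation}

Now let $a,b,x,y$ satisfy the hypotheses of the lemma. By symmetry, we may assume that $x\leq y$.

Suppose first that $x\leq x_0$. By \eqref{theta} and the first inequality in \eqref{pair},
$$c-b\geq c-y\geq\sqrt{k^2+2\big(G(x)-G(x-a)\big)}.$$
Thus $c-a-b\geq\psi(a)$, where $\psi(a)=\sqrt{k^2+2(G(x)-G(x-a))}-a$. The function $\psi$ is non-increasing on $[0,x]$, because $\sigma\leq k$ implies
$$\psi'(a)=\frac{\sigma(x-a)}{\sqrt{k^2+2(G(x)-G(x-a))}}-1\leq0.$$
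Hence $c-a-b\geq\psi(x)=\sigma(x)$, by \eqref{ode}.

Suppose next that $x>x_0$, so that also $y>x_0$. By \eqref{ode}, we have $k^2+2G(x_0)=(c-x_0)^2$, which by \eqref{theta} means that $G(x_0)+h(x_0)=\theta$. Since $\sigma\leq k$ everywhere and $h'\geq k$ on $[0,c-k]$, the first inequality in \eqref{pair} yields
$$k(x-a)\geq G(x-a)\geq G(x)+h(y)-\theta\geq h(y)-h(x_0)\geq k(y-x_0).$$
So $a\leq x-y+x_0$. In the same way, the second inequality yields $b\leq y-x+x_0$. Adding these, we obtain $c-a-b\geq c-2x_0=\sigma_0=\sigma(x)$.
\end{proof}

The last lemma is a standard estimate for the box game of \cite{CE}, in a form convenient for us.

\begin{lemma}\label{box}
Let $n\geq4$ and $D\geq1$, and start with numbers $z_1,\dots,z_n\in[0,1]$. In one step, a largest of the numbers is reset to zero, and then non-negative amounts with sum at most $D$ are added to the numbers. After any number of steps not exceeding $n^2/2$, every $z_i$ is at most $4D\log n$.
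\end{lemma}

\begin{proof}
Let $P=\sum_ie^{z_i/(2D)}$, and let $Z$ be the largest term of this sum before some step. The reset decreases $P$ by $Z-1$. If $\delta_i$ is then added to $z_i$ for each $i$, the sum increases by at most
$$Z\sum_i\left(e^{\delta_i/(2D)}-1\right)\leq Z\left(e^{\sum_i\delta_i/(2D)}-1\right)\leq Z\left(e^{1/2}-1\right)\leq Z.$$
Each step therefore increases $P$ by at most $1$. It follows that $P\leq ne^{1/2}+n^2/2\leq n^2$ throughout, and so $z_i\leq4D\log n$.
\end{proof}

\end{document}
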